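# A Euclidean characterization of the plane domains that satisfy the hyperbolic isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which plane domains have positive bottom of the spectrum in their Poincaré metric, or equivalently satisfy a linear isoperimetric inequality. This holds exactly when the complement has definite logarithmic capacity near every *pair* of its points, at the scale of the pair. We also give purely metric criteria and two-sided estimates of optimal order. No assumption is made on the domain.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain whose complement $E=\mathbb C\setminus\Omega$ has at least two points, and put $\hat E=E\cup\{\infty\}$. Every hyperbolic Riemann surface of genus zero is conformally such a domain. Let $\rho|dz|$ be the Poincaré metric of curvature $-1$. A *test function* is a real Lipschitz function with compact support in $\Omega$. The bottom of the spectrum is
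$$
\lambda_0(\Omega)=\inf_u\frac{\mathcal E(u)}{\int u^2\rho^2},\qquad \mathcal E(u)=\int|\nabla u|^2,
$$
where $u$ runs over nonzero test functions and integrals are taken with respect to Euclidean area.

One always has $\lambda_0\le 1/4$. Moreover, $\lambda_0>0$ if and only if $\Omega$ satisfies the hyperbolic isoperimetric inequality $\operatorname{area}(G)\le C\operatorname{length}(\partial G)$ for all smooth $G\Subset\Omega$. This is also equivalent to the covering Fuchsian group having exponent of convergence less than one; see [FR, S].

**Problem.** Characterize the domains with $\lambda_0(\Omega)>0$ by the Euclidean geometry of $E$.

### Previous results

The problem goes back to the work of Fernández and Rodríguez [FR]. See also [APR] and, in the language of conformally invariant Hardy inequalities, [Av1].

- Uniform perfectness of $\hat E$ is sufficient (Ancona [An], Fernández [F]), but not necessary.
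- Fernández and Rodríguez [FR] showed that one may also remove a hyperbolically separated sequence from such a domain. They gave a partial converse involving capacity, and proved that positivity of $\lambda_0$ is quasiconformally invariant.
- Alvarez, Pestana and Rodríguez [APR] treated the removal of more general uniformly separated sets. They solved the problem for Denjoy domains, that is, for $E\subset\mathbb R$.
- For finitely connected domains see [Av2].

To my knowledge, no characterization was known for general domains.

### New results

A *pair* is an ordered pair $(a,b)$ of distinct points of $E$. We write $D(a,r)$ and $\bar D(a,r)$ for open and closed discs, and $\operatorname{cap}$ for logarithmic capacity. Put
$$
E_{a,b}=\Big\{\frac{z-a}{b-a}:z\in\hat E\Big\}\subset\hat{\mathbb C}.
$$
This is the set of cross ratios of the quadruples $(a,b,z,\infty)$. Let $\mathcal L(E)$ be the closure of the family of all $E_{a,b}$ in the Hausdorff metric of the sphere. It is compact, and its members contain $0,1,\infty$.

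A compact set $F\subset\mathbb C$ with at least two points is *$\alpha$-uniformly perfect* if for all $x\in F$ and $0<r\le\operatorname{diam}F$ there is $y\in F$ with $\alpha r\le|x-y|\le r$.

**Theorem 1.** *The following are equivalent. In (b)–(d), $h=|a-b|$.*

**(a)** $\lambda_0(\Omega)>0$.

**(b)** *There is $M\ge1$ such that for every pair $(a,b)$,*
$$\operatorname{cap}\big(E\cap\bar D(a,Mh)\big)\ge h/M.$$

**(c)** *There are $\Lambda\ge1$ and $\varepsilon>0$ such that for every pair $(a,b)$ there are pairs $(a_1,b_1)$, $(a_2,b_2)$ with*
$$|a_i-a|\le\Lambda h,\qquad |a_1-a_2|\ge h/\Lambda,\qquad \varepsilon h\le|a_i-b_i|\le h/(8\Lambda^2).$$

**(d)** *There is $\alpha>0$ such that for every pair $(a,b)$, the set $E\cap\bar D(a,h/\alpha)$ contains an $\alpha$-uniformly perfect set of diameter at least $\alpha h$.*

**(e)** *Every member of $\mathcal L(E)$ is uncountable.*

**(f)** *Every member of $\mathcal L(E)$ has at least three accumulation points in $\hat{\mathbb C}$.*

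Pommerenke [P] characterized uniform perfectness by a capacity bound at all points and all scales. Condition (b) asks for such a bound only at scales realized by pairs, and allows the disc to be enlarged. By (f), the only obstruction to $\lambda_0>0$ is that rescalings of $\Omega$ converge to a sphere, a plane or a cylinder punctured along a closed discrete set.

The number three is optimal. For $E=\{0\}\cup\{2^k:k\in\mathbb Z\}$, every member of $\mathcal L(E)$ is a similar copy of $\hat E$. It has two accumulation points, yet (e) fails.

For the quantitative form, let $[z,w]=|z-w|(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}\le1$ be the chordal distance. Define
$$
\operatorname{cap}_sF=\sup_\mu\exp\iint\log[z,w]\,d\mu\,d\mu,\qquad
\kappa=\inf_{(a,b)}\operatorname{cap}_sE_{a,b}\in[0,1],
$$
where $\mu$ runs over probability measures on $F$. Throughout, $c$ and $C$ denote positive absolute constants.

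**Theorem 2.** *For every $\Omega$,*
$$
c\,\kappa^2\le\lambda_0(\Omega)\le\frac{C}{\log(e/\kappa)},
$$
*where the right side is $0$ if $\kappa=0$. Each bound is attained, up to an absolute factor, by domains with arbitrarily small $\kappa>0$.*

The lower bound uses an inequality valid in every plane domain. Let
$$\gamma(z)=\operatorname{cap}\{1/(w-z):w\in\hat E\},\qquad z\in\Omega.$$
This is the density of the conformally invariant capacity metric, and $1/\gamma$ is the harmonic radius.

**Theorem 3.** *For every $\Omega$ and every test function $u$, we have $\int u^2\gamma^2\le C\,\mathcal E(u)$.*

### Method

The starting point is an idea of Sugawa, Vuorinen and Zhang [SVZ]. They read the hyperbolic geometry of a punctured sphere from cross ratios of the punctures, which detect long separating annuli. They use an explicit model in the cusps, and on the rest a Euclidean density controlled by the Beardon–Pommerenke estimate [BP].

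In Section 2 we apply this decomposition to energies instead of distances. We cut out all long annuli along with the cusps, which gives absolute constants for an arbitrary closed set $E$. Section 3 proves Theorem 3, Section 4 proves Theorem 2, and Section 5 proves Theorem 1.

### Standard facts

Put $\delta(z)=\operatorname{dist}(z,E)$. The Poincaré density decreases when the domain grows, and $\rho\le2/\delta$. The density of $\mathbb C\setminus\{0,1\}$ is bounded below by a positive constant on $\bar D(0,1)\setminus\{0,1\}$.

For compact $K$ we have $\operatorname{cap}K=\sup_\mu\exp\iint\log|z-w|\,d\mu\,d\mu$, and a disc of radius $r$ has capacity $r$. If $F=\bigcup F_j$ is a finite union of Borel sets and $\operatorname{diam}F\le d$, then [R, Theorem 5.1.4]
$$
\frac1{\log(d/\operatorname{cap}F)}\le\sum_j\frac1{\log(d/\operatorname{cap}F_j)}.\tag{1}
$$

For compact $K\subset\bar D(0,1)$, let $\operatorname{Cap}K$ be the infimum of $\mathcal E(\varphi)$ over Lipschitz $\varphi$ that have compact support in $D(0,2)$ and equal $1$ near $K$. Then $2\pi/\operatorname{Cap}K$ is the least Green energy in $D(0,2)$ of a probability measure on $K$. The Green function is $\log\frac{|4-z\bar w|}{2|z-w|}$, so
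$$
\log\frac3{2\operatorname{cap}K}\le\frac{2\pi}{\operatorname{Cap}K}\le\log\frac5{2\operatorname{cap}K}.\tag{2}
$$

## 2. Removing cusps and long annuli

Define the explicit density
$$
\sigma(z)=\sup_{(a,b)}\frac{|a-b|}{|a-b|^2+|z-a|^2}\le\frac1{2\delta(z)}.
$$
It is the supremum of the spherical metrics normalized by the triples $(a,b,\infty)$.

**Lemma 4.** *For every test function $u$,*
$$\int u^2\rho^2\le C\,\mathcal E(u)+C\int u^2\sigma^2.$$

*Proof.* Let $T=\{z\in\Omega:\sigma(z)\delta(z)<10^{-3}\}$. Outside $T$ we have $\rho\le2000\,\sigma$, so it suffices to estimate the integral over $T$.

Let $z\in T$, write $\delta=\delta(z)$, and let $a_0\in E$ be nearest to $z$. For $b\in E$, the ratio $t=|b-a_0|/\delta$ satisfies $t/(1+t^2)<10^{-3}$. Hence $t<1/500$ or $t>500$. The cluster $X(z)=E\cap\bar D(z,2\delta)$ consists exactly of the points of the first kind. Therefore
$$
\operatorname{diam}X(z)\le\frac{\delta}{250},\qquad
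\operatorname{dist}(X(z),E\setminus X(z))\ge499\,\delta,\qquad
X(z)\subset\bar D(z,1.002\,\delta).\tag{3}
$$

For each set $X$ that occurs as a cluster, fix $a\in X$ and put
$$r=\max_{b\in X}|b-a|,\qquad R=\operatorname{dist}(a,E\setminus X).$$
We allow $r=0$ or $R=\infty$. They cannot both occur, since $E\neq\{a\}$. The annulus $\{r<|w-a|<R\}$ lies in $\Omega$. On it define the finite quantity
$$
d(w)=\min\Big\{\log\frac{|w-a|}r,\ \log\frac R{|w-a|}\Big\},
$$
and put $A_X=\{d>3\}$. By (3), every $z\in T$ with $X(z)=X$ lies in this annulus and has $d(z)\ge\log250>4$.

The open sets $A_X$ are pairwise disjoint. Indeed, let $w\in A_X$. Since $e^3>20$, the points of $X$ are at distance between $0.95|w-a|$ and $1.05|w-a|$ from $w$. All other points of $E$ are at distance at least $19|w-a|$. Thus $X=E\cap\bar D(w,2\delta(w))$ is determined by $w$.

On $A_X$ we have
$$
\rho(w)\le\frac{\pi}{2|w-a|\,d(w)},\qquad
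\sigma(w)\ge\frac1{2|w-a|\cosh d(w)}.\tag{4}
$$
For the first inequality, compare with the annulus $\{r<|w-a|<R\}$. Its Poincaré density times $|w-a|$ is $(\pi/m)/\sin(\pi d/m)$ if $m=\log(R/r)$ is finite, and $1/d$ otherwise. For the second, use a pair $(a,b)$ with $|a-b|=r$ or $|a-b|=R$, whichever realizes the minimum defining $d(w)$.

In the coordinates $(d,\arg(w-a))$, the set $A_X$ consists of one or two flat cylinders $(3,\ell)\times S^1$ with $4<\ell\le\infty$, up to a null set. The classical Hardy inequality $\int_3^\ell g^2(t-3)^{-2}\,dt\le4\int_3^\ell g'^2\,dt$, applied to $g(t)=f(t)\min(t-3,1)$, gives
$$
\int_4^\ell\frac{f^2}{t^2}\,dt\le8\int_3^\ell f'^2\,dt+8\int_3^4f^2\,dt.
$$
Apply this to $u$ on each ray, integrate in the angle, and use (4). We obtain
$$
\int_{A_X\cap\{d>4\}}u^2\rho^2\le C\int_{A_X}|\nabla u|^2+C\int_{A_X}u^2\sigma^2 .
$$
Summing over $X$ proves the lemma. ∎

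## 3. Proof of Theorem 3

Put
$$
\omega(x,r)=\frac1{\log\big(3r/\operatorname{cap}(E\cap\bar D(x,r))\big)}\in[0,1),\qquad
W(z)=\sup_{r>0}\frac{\omega(z,r)^2}{r}.
$$
Theorem 3 follows from the next two lemmas.

**Lemma 5.** *We have $\gamma\le CW$ in $\Omega$.*

*Proof.* If $E$ is polar, then $\gamma=0$. Otherwise $0<W(z)\le1/\delta(z)$. Both sides scale alike under similarities, so assume $z=0$ and $W(0)=1$. Then $\omega(0,r)\le\sqrt r$ for all $r$.

Take a probability measure of finite logarithmic energy $I$ on $\{1/w:w\in\hat E\}$. It has no atoms, so it is the image of a probability measure $\mu$ on $E$, and
$$I=\iint\log\frac{|w||w'|}{|w-w'|}\,d\mu\,d\mu .$$
The integrand is at least
$$
\log\frac{2\max(|w|,|w'|)}{|w-w'|}-\log^+\frac1{|w|}-\log^+\frac1{|w'|}-\log2,
$$
and the first term here is nonnegative.

For $j\ge0$ let $A_j=\{2^{-j-1}<|w|\le2^{-j}\}$ and $m_j=\mu(A_j)$. Only finitely many $m_j$ are nonzero. The integral of the first term over $A_j\times A_j$ is at least
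$$
\iint_{A_j\times A_j}\log\frac{2^{-j}}{|w-w'|}\,d\mu\,d\mu\ \ge\ m_j^2\big(2^{j/2}-\log3\big),
$$
by the definition of capacity and the bound $\omega(0,2^{-j})\le 2^{-j/2}$. Consequently
$$
I\ge-\log6+\sum_{j\ge0}\big(2^{j/2}m_j^2-2(j+1)m_j\big)\ge-\log6-\sum_{j\ge0}(j+1)^22^{-j/2}.
$$
Hence $\gamma(0)=\sup e^{-I}\le C$. ∎

The next lemma belongs to the family of capacitary Hardy inequalities that began with the solution of a problem of Maz'ya in [CXYYZ]; see also [CFXYYZ]. It can be deduced from the case $n=p=2$ of Hara's preprint [H, Theorem 2.1]. We include a different, elementary proof, which adapts Wannebo's absorption argument [W] to a weight built from local capacities.

**Lemma 6.** *There is a Borel function $S_*\ge W/36$ on $\Omega$ such that $\int u^2S_*^2\le C\,\mathcal E(u)$ for all test functions $u$.*

*Proof.* **Step 1: a local inequality.** For a disc $B=\bar D(x,r)$ put
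$$r_B=r,\qquad \omega_B=\omega(x,r),\qquad \psi_B(z)=\min\{1,(3-|z-x|/r)_+\}.$$
We claim that every test function $v$ satisfies
$$
\frac{\omega_B}{r_B^2}\int\psi_B^4v^2\le C\int\psi_B^4|\nabla v|^2.\tag{5}
$$
This is a weighted form of Maz'ya's capacitary Poincaré inequality [M].

Assume $x=0$ and $r=1$. For $2\le t\le3$ let $m$ be the mean of $v$ on $D_t=D(0,t)$. Poincaré's inequality gives $\int_{D_t}(v-m)^2\le C\int_{D_t}|\nabla v|^2$. Fix a cutoff $\varphi$ with compact support in $D(0,2)$ that equals $1$ on $D(0,3/2)$. If $m\ne0$, then $\varphi\,(1-v/m)$ equals $1$ near $E\cap B$. So (2) gives
$$
2\pi\omega_Bm^2\le m^2\operatorname{Cap}(E\cap B)\le\mathcal E(\varphi\,(m-v))\le C\int_{D_t}|\nabla v|^2 .
$$
Since $\omega_B\le1$, it follows in all cases that $\omega_B\int_{D_t}v^2\le C\int_{D_t}|\nabla v|^2$. Integrating against $4(3-t)^3\,dt$ on $[2,3]$ gives (5).

**Step 2: the weight.** For $k\in\mathbb Z$ let $r_k=2^{-k}$. Let $\mathcal B_k$ be the family of closed discs of radius $r_k$ with centres in $\frac12r_k(\mathbb Z+i\mathbb Z)$. For fixed $k$, the supports of the $\psi_B$ have bounded overlap. Fix a nonempty finite family $\mathcal F\subset\bigcup_k\mathcal B_k$, and define
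$$
S=\max_{B\in\mathcal F}\frac{(\omega_B\psi_B)^2}{r_B},\qquad
g_k=\sum_{B\in\mathcal F\cap\mathcal B_k}\omega_B^3\psi_B^4,\qquad
N_k=\sum_{j<k}g_j,\qquad N=\sum_jg_j .
$$
Since $\omega_B\psi_B\le\min\{1,(Sr_B)^{1/2}\}$ for $B\in\mathcal F$, we have almost everywhere
$$
g_k+r_k|\nabla g_k|\le C\min\{1,(Sr_k)^{3/2}\}.
$$
Summing geometric series gives three facts.

1. $|\nabla N_k|\le C/r_k$. Thus $N_k$ oscillates by at most $C$ on $\operatorname{supp}\psi_B$ for $B\in\mathcal B_k$.
2. $|\nabla N|\le CS$. To see this, split the sum according to whether $Sr_k\ge1$.
3. If the maximum defining $S(z)$ is attained at $B\in\mathcal B_k$, then $S(z)r_k\le1$, and hence $N(z)-N_k(z)\le C$.

**Step 3: absorption.** Let $0<\varepsilon\le1$. By (5) and fact 1, for $B\in\mathcal F\cap\mathcal B_k$,
$$
\int v^2\frac{(\omega_B\psi_B)^4}{r_B^2}e^{\varepsilon N_k}\le C\int|\nabla v|^2\,\omega_B^3\psi_B^4\,e^{\varepsilon N_k}.
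$$
Sum over $B$. On the left use fact 3. On the right use $\varepsilon g_ke^{\varepsilon N_k}\le e^{\varepsilon N_{k+1}}-e^{\varepsilon N_k}$, which telescopes. The result is
$$
\int v^2S^2e^{\varepsilon N}\le\frac C\varepsilon\int|\nabla v|^2e^{\varepsilon N}.
$$
Take $v=ue^{-\varepsilon N/2}$ and use fact 2:
$$
\int u^2S^2\le\frac C\varepsilon\,\mathcal E(u)+C\varepsilon\int u^2S^2 .
$$
All terms are finite. A small absolute value of $\varepsilon$ gives $\int u^2S^2\le C\,\mathcal E(u)$. By monotone convergence, the same bound holds for $S_*=\sup_B(\omega_B\psi_B)^2/r_B$, where $B$ runs over all of $\bigcup_k\mathcal B_k$.

Finally, given $z$ and $r$, choose $k$ with $2r\le r_k<4r$, and $B\in\mathcal B_k$ with centre within $r_k/2$ of $z$. Then $\bar D(z,r)\subset B$ and $\psi_B(z)=1$. Also
$$1/\omega_B\le\log4+1/\omega(z,r)\le3/\omega(z,r).$$
Hence $S_*(z)\ge\omega(z,r)^2/(36r)$. ∎

## 4. Proof of Theorem 2

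**Lower bound.** We claim that $\gamma\ge\kappa\sigma$. Given a pair, apply a similarity so that it becomes $(0,1)$. Since $|w-z|^2\le(1+|w|^2)(1+|z|^2)$, we have
$$
\Big|\frac1{w-z}-\frac1{w'-z}\Big|\ge\frac{[w,w']}{1+|z|^2}\qquad(w,w'\in\hat E).
$$
Thus $\gamma(z)\ge\kappa/(1+|z|^2)$. Undoing the similarity and taking the supremum over pairs proves the claim. If $\kappa>0$, Lemma 4 and Theorem 3 now give
$$\int u^2\rho^2\le C(1+\kappa^{-2})\,\mathcal E(u),$$
so $\lambda_0\ge c\kappa^2$.

**Upper bound.** Suppose $\kappa<t<1/2$. After a similarity, we may assume $0,1\in E$ and $\operatorname{cap}_s\hat E<t$. Put
$$K_1=E\cap\bar D(0,1),\qquad K_2=\{1/w:w\in\hat E,\ |w|\ge1\}.$$
Inversion is a chordal isometry, and $|z-w|\le2[z,w]$ on $\bar D(0,1)$. Hence $\operatorname{cap}K_j<2t$.

By (2), there are Lipschitz functions $0\le\varphi_j\le1$ with compact support in $D(0,2)$, equal to $1$ near $K_j$, such that
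$$\mathcal E(\varphi_j)\le\tau:=\frac{2\pi}{\log(3/(4t))}.$$
Friedrichs' inequality gives $\int\varphi_j^2\le C\tau$.

The function $u(z)=(1-\varphi_1(z))(1-\varphi_2(1/z))$ vanishes near $\hat E$. It is a test function, and $\mathcal E(u)\le4\tau$. Since $\varphi_2(1/z)=0$ for $|z|\le1/2$, we also have $\int_{D(0,1)}(1-u)^2\le C\tau$. Moreover $\rho\ge c$ on $\Omega\cap D(0,1)$.

So if $t$ is below an absolute constant, then $\int u^2\rho^2\ge c$ and $\lambda_0\le C\tau$. Letting $t\downarrow\kappa$ proves the bound for small $\kappa$. For the remaining $\kappa$ it follows from $\lambda_0\le1/4$.

**Optimality of the lower bound.** Let $\Omega=D(0,n)\setminus(\mathbb Z+i\mathbb Z)$ with $n\ge2$. Comparison with $\mathbb C\setminus\{a,a+1\}$, for a nearest lattice point $a$, gives $\rho\ge c$ throughout $\Omega$. The function $(1-2|z|/n)_+$ can be cut off near the finitely many punctures at arbitrarily small cost, because points have zero capacity. Hence $\lambda_0\le C/n^2$, and so $\kappa\le C/n$.

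Now let $(a,b)$ be a pair. If $|a|\ge n$ or $|b|\ge n$, then $E_{a,b}$ includes a closed half-plane containing $0$ or $1$, so $\operatorname{cap}_sE_{a,b}\ge c$. Otherwise $|a-b|\ge1$ and $E_{a,b}\supset\{|w|\ge2n\}$, so $\operatorname{cap}_sE_{a,b}\ge1/(4n)$. Thus $\kappa\ge c/n$ and $\lambda_0\le C\kappa^2$.

**Optimality of the upper bound.** Let $E=\bar D(0,\varepsilon)\cup\{1\}$ with $0<\varepsilon<1/4$. The pair $(0,1)$ shows that $\kappa\le\varepsilon$. Considering separately the pairs that contain $1$ and those that do not, we get
$$
\sigma(z)\le\frac C{1+|z|^2}+\frac{C\varepsilon}{|z|^2-\varepsilon^2}.
$$
The second term is a constant multiple of the Poincaré density of the disc $\hat{\mathbb C}\setminus\bar D(0,\varepsilon)$, for which $\lambda_0=1/4$. It therefore contributes at most $C\,\mathcal E(u)$ to $\int u^2\sigma^2$.

Cauchy–Schwarz along rays gives $\int_0^{2\pi}u(re^{i\theta})^2\,d\theta\le\log(r/\varepsilon)\,\mathcal E(u)$ for $r>\varepsilon$. So the first term contributes at most $C\log(1/\varepsilon)\,\mathcal E(u)$. By Lemma 4, $\lambda_0\ge c/\log(1/\varepsilon)$. Hence $\kappa>0$ by the upper bound, and $\lambda_0\ge c/\log(e/\kappa)$. ∎

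## 5. Proof of Theorem 1

We prove (b)⇒(a)⇒(e), then (b)⇒(c)⇒(d)⇒(e), and finally (e)⇒(f)⇒(b).

**(b)⇒(a).** On $\bar D(0,M)$ we have $[z,w]\ge|z-w|/(1+M^2)$. Hence $\kappa\ge1/(M(1+M^2))$, and Theorem 2 applies.

**(a)⇒(e).** By Theorem 2, $\kappa>0$. Let $F=\lim E_{a_n,b_n}$. Choose probability measures $\mu_n$ on $E_{a_n,b_n}$ with $\iint\log(1/[z,w])\,d\mu_n\,d\mu_n\le\log(2/\kappa)$. A weak subsequential limit is a probability measure on $F$. It has finite energy, since the kernel is nonnegative and lower semicontinuous. It therefore has no atoms, and $F$ is uncountable.

**(b)⇒(c).** Put $\Lambda=2M$ and $\tau=1/(8\Lambda^2)$, and let $0<\varepsilon<\tau$. Scale so that $h=1$, and put $F=E\cap\bar D(a,M)$. Let $G$ be the compact set of $x\in F$ for which some $y\in E$ satisfies $\varepsilon\le|x-y|\le\tau$. We need two points of $G$ at distance at least $1/\Lambda$.

Suppose there are none. Then $\operatorname{cap}G\le1/\Lambda$. Partition $\bar D(a,M)$ into $n=n(M)$ Borel sets of diameter at most $\tau$. Two points of $F\setminus G$ in the same piece are less than $\varepsilon$ apart. So $F\setminus G$ is a union of $n$ Borel sets of capacity at most $\varepsilon$. By (b) and (1) with $d=2M$,
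$$
\frac1{\log(2M^2)}\le\frac1{\log(4M^2)}+\frac n{\log(2M/\varepsilon)}.
$$
This is false if $\varepsilon=\varepsilon(M)$ is small enough.

**(c)⇒(d).** Attach to each pair $(a,b)$ the disc $\bar D(a,2\Lambda h)$. The discs of the two pairs given by (c) have radius at most $h/(4\Lambda)$. They lie in the parent disc and are at distance at least $h/(2\Lambda)$ from each other. Iterating gives a Cantor set $F\subset\bar D(a,2\Lambda h)$ with $\operatorname{diam}F\ge h/(2\Lambda)$. The centres lie in the closed set $E$, so $F\subset E$.

Let $x\in F$, and let $h_0=h,h_1,\dots$ be the sizes of the successive pairs whose discs contain $x$. Then $h_{n+1}\ge\varepsilon h_n$ and $h_n\to0$. For each $n$, the other child disc contains a point $y_n\in F$ with
$$h_n/(2\Lambda)\le|x-y_n|\le4\Lambda h_n.$$
Given $0<r\le\operatorname{diam}F\le4\Lambda h_0$, take the least $n$ with $4\Lambda h_n\le r$. Then $4\Lambda h_n\ge\varepsilon r$, so $\varepsilon r/(8\Lambda^2)\le|x-y_n|\le r$. Thus (d) holds with $\alpha=\varepsilon/(8\Lambda^2)$.

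**(d)⇒(e).** Let $F=\lim E_{a_n,b_n}$. Choose $\alpha$-uniformly perfect sets $F_n\subset E_{a_n,b_n}\cap\bar D(0,1/\alpha)$ of diameter at least $\alpha$. A subsequence converges to a nonempty compact set $F'\subset F$. For $x\in F'$ and $0<r\le\alpha$, passing to the limit gives $y\in F'$ with $\alpha r\le|x-y|\le r$. So $F'$ is perfect, and hence uncountable.

**(e)⇒(f).** A subset of the sphere has at most countably many isolated points.

**(f)⇒(b).** We construct a random walk on pairs whose limit point has a distribution of bounded energy. The argument uses a drift function of Margulis type, as in [EM]. The role of the number three parallels the accumulation point lemma of Benjamini and Schramm [BS].

Let $\mathbb H^3=\{(a,h):a\in\mathbb C,\ h>0\}$, with hyperbolic distance $d_{\mathbb H}$ and base point $o=(0,1)$. To distinct points $a,b\in\mathbb C$ associate the point $(a,|a-b|)\in\mathbb H^3$. For $x=(a,h)$ put
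$$
P(x,\xi)=\frac h{h^2+|a-\xi|^2}\quad(\xi\in\mathbb C),\qquad P(x,\infty)=h,\qquad Q(x,\xi)=\frac{P(x,\xi)}{P(o,\xi)} .
$$
Each $-\log P(\cdot,\xi)$ is a Busemann function, and so is $1$-Lipschitz for $d_{\mathbb H}$. In the ball model centred at $o$, we have $Q(x,\xi)=(1-|x|^2)/|x-\xi|^2$.

*Step 1: uniform drift.* We claim that there is $L\ge1$ with the following property. Every $F\in\mathcal L(E)$ contains three pairs of distinct finite points whose associated points $x_1,x_2,x_3$ satisfy, for some probability vector $(p_1,p_2,p_3)$,
$$
d_{\mathbb H}(o,x_i)<L,\qquad \max_{\xi\in\hat{\mathbb C}}\sum_ip_i\log Q(x_i,\xi)<-1.\tag{6}
$$

First fix $F$, and let $\xi_1,\xi_2,\xi_3$ be distinct accumulation points of it. We can make $x_i$ arbitrarily close to $\xi_i$. If $\xi_i$ is finite, use the pair $(\xi_i,b)$ with $b\to\xi_i$ in $F$. If $\xi_i=\infty$, use $(0,b)$ with $b\to\infty$ in $F$.

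Work in the ball model. Choose $\eta\in(0,1)$ with $|\xi_i-\xi_j|>4\eta$ for $i\neq j$, and take $|x_i-\xi_i|<\eta$. Put $L_i=d_{\mathbb H}(o,x_i)$, so that $1-|x_i|^2\le4e^{-L_i}$.

Every boundary point $\xi$ is at distance at least $\eta$ from two of the $x_i$. For those two indices, $\log Q(x_i,\xi)\le-L_i+\log(4/\eta^2)$. For the third, $\log Q(x_i,\xi)\le L_i$. Put $H=(\sum_i1/L_i)^{-1}$ and $p_i=H/L_i$. Then
$$
\sum_ip_i\log Q(x_i,\xi)\le H-2H+\log(4/\eta^2).
$$
Since $H\ge\frac13\min_i L_i$, the right side is less than $-1$ when each $x_i$ is close enough to $\xi_i$.

This proves (6) with $L$ depending on $F$. The inequalities are strict, and $\log Q$ is continuous on $\mathbb H^3\times\hat{\mathbb C}$. So the same $L$ works for all sets in a Hausdorff neighbourhood of $F$. Compactness of $\mathcal L(E)$ proves the claim.

*Step 2: contraction.* Return to the half-space model. Put $s=1/(2L^2)$ and $\theta=1-s/2$. We have $|\log Q(x_i,\xi)|\le L$, and $e^t\le1+t+t^2$ for $|t|\le1$. So (6) gives
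$$\sum_ip_iQ(x_i,\xi)^s\le1-s+s^2L^2=\theta.$$

Apply this to $F=E_{a,b}$ and undo the similarity, which preserves $d_{\mathbb H}$ and the ratios $P(x',\xi)/P(x,\xi)$. Thus every pair in $E$, with associated point $x$, has three successor pairs in $E$ and probabilities $p_i$ such that
$$
d_{\mathbb H}(x,x_i)\le L,\qquad \sum_ip_iP(x_i,\xi)^s\le\theta\,P(x,\xi)^s\quad\text{for all }\xi\in\hat{\mathbb C}.\tag{7}
$$

*Step 3: the limit measure.* Fix a pair and normalize it to be $(0,1)$. Choose successors repeatedly at random, with the probabilities in (7). Let $Y_n=(a_n,h_n)$ be the associated points, so that $Y_0=o$ and $a_n\in E$. Since $P(o,\xi)\le1$, (7) gives
$$
\mathbb E\,P(Y_n,\xi)^s\le\theta^n\quad(\xi\in\mathbb C),\qquad \mathbb E\,h_n^s\le\theta^n.\tag{8}
$$

The bound $d_{\mathbb H}(Y_n,Y_{n+1})\le L$ implies the Euclidean bound $|Y_{n+1}-Y_n|\le e^Lh_n$. Put $C_1=1+e/(1-\theta)$. Since $2Ls\le1$, (8) gives
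$$\mathbb E\sum_n|Y_{n+1}-Y_n|^s\le C_1.$$
As $s\le1$, it follows that almost surely $h_n\to0$ and $a_n$ converges to a point $Z\in E$. Moreover $\mathbb E|Z|^s\le C_1$.

Fix $\xi\in\mathbb C$, and let $\Delta_n$ be the Euclidean distance from $Y_n$ to $(\xi,0)$. Then $\Delta_n^2=h_n/P(Y_n,\xi)$. Both $h_n$ and $P(Y_n,\xi)$ change by a factor of at most $e^L$ in one step, so $\Delta_{n+1}\ge e^{-L}\Delta_n$. Consequently
$$
\Delta_{n+1}^{-s}-\Delta_n^{-s}\le\Big(\frac{|\Delta_{n+1}-\Delta_n|}{\Delta_n\Delta_{n+1}}\Big)^s\le\Big(\frac{e^{2L}h_n}{\Delta_n^2}\Big)^s\le e\,P(Y_n,\xi)^s .
$$
Since $\Delta_0\ge1$, (8) gives $\mathbb E\,\Delta_n^{-s}\le C_1$. By Fatou's lemma,
$$\mathbb E\,|Z-\xi|^{-s}\le C_1\qquad\text{for every }\xi\in\mathbb C.$$

Put $M=(2C_1)^{1/s}$, which does not depend on the initial pair. By Markov's inequality, $|Z|\le M$ with probability at least $1/2$. Let $\nu$ be the law of $Z$ conditioned on this event. It is a probability measure on $E\cap\bar D(0,M)$, and
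$$\iint|z-\xi|^{-s}\,d\nu\,d\nu\le2C_1=M^s.$$
Jensen's inequality gives $\iint\log\frac1{|z-\xi|}\,d\nu\,d\nu\le\log M$. Hence $\operatorname{cap}(E\cap\bar D(0,M))\ge1/M$, which is (b). ∎

## 6. A consequence

The quasiconformal invariance theorem of [FR] requires a map between the two surfaces. For plane domains, a map between the complements is enough.

**Corollary 7.** *Let $\Omega=\mathbb C\setminus E$ and $\Omega'=\mathbb C\setminus E'$ be hyperbolic domains. Let $f:E\to E'$ be a quasisymmetric homeomorphism, not assumed to extend to the plane. Then $\lambda_0(\Omega)>0$ if and only if $\lambda_0(\Omega')>0$.*

*Proof.* Let $f$ be $\eta$-quasisymmetric. We use three standard properties [TV]. The inverse of $f$ is quasisymmetric. Uniform perfectness is preserved quantitatively. For bounded $A\subset B\subset E$ with $\operatorname{diam}A>0$,
$$\frac{\operatorname{diam}f(A)}{\operatorname{diam}f(B)}\ge\frac1{2\eta(\operatorname{diam}B/\operatorname{diam}A)}.$$

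Suppose $E$ satisfies (d). Let $F$ be the set given by (d) for a pair $(a,b)$, and put $h'=|f(a)-f(b)|$. Then $f(F)\subset\bar D(f(a),\eta(1/\alpha)h')$, and $f(F)$ is uniformly perfect with a constant depending only on $\alpha$ and $\eta$. Taking $A=F$ and $B=F\cup\{a,b\}$ gives $\operatorname{diam}f(F)\ge h'/(2\eta(2/\alpha^2))$. So $E'$ satisfies (d). The converse follows by symmetry. ∎
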